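# Computing with the Floor Function: Sharp Bounds for Knapsack and for Unions of Real Hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the real Knapsack problem in $n$ variables has complexity $\Theta(n^2/\log n)$ for computation trees that use the four arithmetic operations and branch on integer parts. The lower bound applies to the real RAM with division, floor, and indirect addressing, where no superlinear bound for Knapsack seems to have been known. It even allows arbitrary analytic gates of bounded fan-in. The upper bound, which is non-uniform, shows that Ben-Or's quadratic bound fails for such trees. More generally, deciding whether a point lies on a hypersurface of fixed degree $D$ with $0/1$ coefficients has complexity $\Theta(n^{D+1}/\log n)$. We also show that any finite union of hypersurfaces, each computable in $s$ steps, can be decided in depth $O(n(n+s))$, however many hypersurfaces there are.

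## 1. Introduction

Given real numbers $x_1,\ldots,x_n$, does some subset of them sum to $1$? This is the **Knapsack problem**, and it has long been a test case for lower bounds over the reals. Dobkin and Lipton proved a quadratic bound for linear decision trees in 1978 [DL78]. Five years later, Ben-Or extended it to algebraic computation trees [Ben83]. Both proofs count connected components: the rejected inputs form $2^{\Omega(n^2)}$ of them, while $T$ steps can produce only $2^{O(T+n)}$.

The floor function ruins this argument, since one rounding already cuts the line into infinitely many pieces. It can ruin the conclusion too. With division, floor, and indirect addressing, closest pairs can be found in $O(n\log\log n)$ steps [FH79] and real numbers can be sorted in $O(n\sqrt{\log n})$ steps [Han20]. Such a machine even solves PSPACE-complete problems in polynomial time [Sch79, BMS85]. Ben-Amram and Galil extended the topological method to real RAMs with division, and to real RAMs with floor, but not to machines with both [BG01]. Whether Knapsack needs a superlinear number of steps on the latter machines appears to have remained open.

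We show that it does, and we determine the optimal depth of the corresponding trees up to a constant factor. Our methods work equally well for hypersurfaces of any fixed degree.

### 1.1 Main Results

We first make the model precise.

**Definition 1.** Fix $r\ge2$. An **analytic floor tree** of fan-in $r$ on $\mathbb R^n$ is a rooted tree of finite depth with the three kinds of nodes below. The **values available** at a node are $x_1,\ldots,x_n$ and the results of the computation nodes above it.

- A **computation node** has one child. Its result is $g(w_1,\ldots,w_r)$, where the $w_i$ are specified available values and $g$ is real analytic on an open subset of $\mathbb R^r$. Each node may have its own $g$. For every input reaching the node, $(w_1,\ldots,w_r)$ must lie in the domain of $g$.
- A **rounding node** specifies an available value $w$. It has one child for each of the sets $\{k\}$ and $(k,k+1)$ with $k\in\mathbb Z$. The input moves to the child whose set contains $w$.
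- A **leaf** accepts or rejects.

The tree is **arithmetic** if every $g$ is a constant or one of $+,-,\times,/$. For $W\subseteq\mathbb R^n$, let $T_{\rm an}(W)$ (resp. $T_{\rm ar}(W)$) be the least depth of an analytic (resp. arithmetic) floor tree accepting exactly $W$. ⋄

**Remark 1.** Below a rounding node, the integer $\lfloor w\rfloor$ is known and can serve as a constant or as an address. So a real RAM running in time $T$ unrolls into an analytic floor tree of depth $O(T)$, even if it uses division, comparisons, floor, integer addresses, arbitrary operations on unbounded integers, and functions such as $\sqrt{\ }$, $\exp$, $\log$, and $\sin$. ⋄

**Definition 2.** For integers $D,H\ge1$, let $\mathcal K(n,D,H)$ be the set of all $x\in\mathbb R^n$ satisfying at least one equation
$$\sum_{1\le|\alpha|\le D}c_\alpha x^\alpha=1\qquad\text{with all } c_\alpha\in\{0,1,\ldots,H\}.$$
Thus $\mathcal K(n,1,1)$ is Knapsack, and $\mathcal K(n,1,H)$ is Knapsack with up to $H$ copies of each item. ⋄

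**Theorem 1.** *Fix $D\ge1$ and $r\ge2$, and put $\theta:=\min\left\{1,\frac{\log(H+1)}{\log n}\right\}$. There are constants $c_1,c_2>0$ such that, for all sufficiently large $n$ and all $H\ge1$,*
$$c_1\,\theta\, n^{D+1}\ \le\ T_{\rm an}(\mathcal K(n,D,H))\ \le\ T_{\rm ar}(\mathcal K(n,D,H))\ \le\ c_2\,\theta\, n^{D+1}.$$
*In particular, Knapsack has complexity $\Theta(n^2/\log n)$ for both kinds of floor trees, and it needs $\Omega(n^2/\log n)$ steps on every deterministic machine of the kind described in Remark 1.*

The upper bound is a case of a general result. Call a finite set $\mathcal F\subset\mathbb R[x_1,\ldots,x_n]$ **$(t,s)$-computable**, where $s\ge1$, if there is a division-free straight-line program of length $t$ after which any one member of $\mathcal F$ can be evaluated in $s$ more division-free steps. Let $Z(\mathcal F)$ be the **union** of the real zero sets of the members of $\mathcal F$.

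**Theorem 2.** *Let $\mathcal F$ be $(t,s)$-computable, with $M\ge2$ members. Then:*

**(a)** $T_{\rm ar}(Z(\mathcal F))=O(t+n(n+s))$.

**(b)** *If all members are affine, then $T_{\rm ar}(Z(\mathcal F))=O(t+ns+n^{3/2})$.*

**(c)** *If all members have degree at most a fixed $D$, then $T_{\rm ar}(Z(\mathcal F))=O(t+ns\log M)$.*

**(d)** *There is a randomized arithmetic floor tree for $Z(\mathcal F)$ that never errs and takes $O(t+(n+s)\log M)$ expected steps on every input.*

Note that $M$ does not appear in (a) or (b).

**Example 1.** Whether $n$ points in the plane include a collinear triple is decided by $\binom n3$ quadratic polynomials, each computable in $O(1)$ steps. So part (c) gives a floor tree of depth $O(n\log n)$. The same bound holds for affine degeneracy in any fixed dimension. ⋄

The lower bound comes from counting the small arrangements that shallow trees can handle.

**Notation.** Let $n\ge2$, $m:=\lfloor n/2\rfloor$, and $q:=n-m$. Write $x=(u,y)\in\mathbb R^m\times\mathbb R^q$ and $[m]:=\{1,\ldots,m\}$. Let $\mathcal P$ be the set of all $m$-tuples $P=(P_1,\ldots,P_m)$, where
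$$P_i(y)=\sum_{|\alpha|=D}c_{i\alpha}y^\alpha\qquad\text{and all } c_{i\alpha}\in\{0,\ldots,H\}.$$
Let $V(P)$ be the union of the $m$ hypersurfaces $u_i+P_i(y)=1$. Call $P$ **$T$-easy** if there is a set $W$ with $T_{\rm an}(W)\le T$ whose topological boundary contains $V(P)$. ⋄

**Theorem 3.** *There is a constant $c_3$, depending only on $D$ and $r$, such that at most*
$$\big((T+n)(H+1)\big)^{c_3(T+n)}$$
*members of $\mathcal P$ are $T$-easy.*

Theorems 2 and 3 match in other cases as well.

**Corollary 1.** *Fix $\varepsilon>0$ and let $\sqrt n\le k\le n^{1-\varepsilon}$. Then deciding whether some $k$ of $n$ given reals sum to $1$ has complexity $\Theta(nk)$ for both kinds of floor trees.*

**Corollary 2.** *Fix $D\ge1$. There is a union $W$ of $\lfloor n/2\rfloor$ hypersurfaces of degree at most $D$ with $T_{\rm an}(W)=\Omega(n^{D+1})$, although a randomized arithmetic floor tree decides $W$ without error in $O(n^D\log n)$ expected steps. In particular, Theorem 2(a) is sharp when $s=\Theta(n^D)$.*

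### 1.2 Closely Related Results

The quadratic bound for Knapsack is also known for integer RAMs without multiplication [KM83] and for randomized algebraic computation trees [GK97]. The closest result allowing floor is that of [BG01], which treats the instruction sets $\{+,-,\times,/\}$ and $\{+,-,\times,\lfloor\ \rfloor\}$ separately. The difficulty in combining them is that $\lfloor 1/f\rfloor$ can take infinitely many values in every neighborhood of a zero of $f$.

Trees with both analytic gates and floor go back to Babai, Just, and Meyer auf der Heide [BJM88]. They showed that certain sets, such as $\mathbb Q^n$, cannot be decided at all. Lower bounds with integer division or floor on integer inputs appear in [JMW89, MST91]. Without floor, Grigoriev and Vorobjov proved an $\Omega(\sqrt{\log N})$ bound for trees with Pfaffian gates that recognize a convex polyhedron with a sufficiently large number $N$ of faces [GV96]. Their argument rests on finiteness theorems that fail for floor and for the unrestricted sine.

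As for upper bounds, Meyer auf der Heide found linear decision trees of polynomial depth for Knapsack [Mey84]. Kane, Lovett, and Moran later made the number of linear tests nearly quadratic [KLM19], and Grigoriev bounded the number of branchings needed for arbitrary hypersurfaces [Gri00]. These counts omit the arithmetic inside each test, which we include. Lemma 2 below is a version of the observation in [Mey84] that the hyperplanes meeting a small cube have a common point. Choosing a grid size by random sampling, as in Theorem 2(d), goes back to Rabin [Rab76] and to Khuller and Matias [KM95]; see also [CVX22, App. A] on the strength of unrestricted real RAMs. Our tables of partial sums follow Lupanov [Lup56].

Our lower bound also uses two older ideas. Leading monomials along a flag of faces appear in work of Grigoriev, Karpinski, Meyer auf der Heide, and Smolensky [GKMS97]. Treating the derivatives of arbitrary gates as free parameters is classical in the study of analytic superpositions [Ost20].

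### 1.3 Plan of the Proofs and Obstacles to Going Further

Section 2 collects background. Section 3 proves Theorem 2 and the upper bound of Theorem 1. Section 4 finds, for any tree recognizing $V(P)$, one input at which the derivatives of the computed values reveal all of $P$. Section 5 counts the possibilities and finishes the proofs.

Three limitations should be kept in mind. First, our upper bounds concern trees: as in [Mey84], choosing the next instruction is free. We claim no comparable running time for a uniform program.

Second, our lower bound is for deterministic trees. The input of Section 4 is chosen adaptively, and Corollary 2 shows that Theorem 3 is false for randomized trees. We leave the randomized complexity of Knapsack with floor open.

Third, our count loses a factor of $\log n$ per node. Theorem 1 shows that this loss is unavoidable. It does mean that we obtain no superlinear bound for problems, such as element distinctness, whose arrangements have only $2^{O(n\log n)}$ faces.

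## 2. Sign Patterns, Triangulations, and Implicit Functions

We will quote three classical theorems.

**Warren's Theorem** [War68]. *Let $\mu\ge\nu\ge1$ and $d\ge1$. Then $\mu$ real polynomials of degree at most $d$ in $\nu$ variables realize at most $(4ed\mu/\nu)^\nu$ sign vectors in $\{+,-\}^\mu$.* ■

By repeating polynomials if necessary, we get the weaker bound $(4ed\mu)^\nu$ for all $\mu\ge1$.

**The Triangulation Theorem** [BCR98, Thm. 9.2.1]. *Every compact semi-algebraic set has a finite triangulation in which finitely many prescribed closed semi-algebraic subsets are subcomplexes.* ■

**The $\frac12$-Net Theorem** [HW87]. *Consider a family of subsets of a finite set $X$, of VC-dimension at most $\nu$, where $\nu\ge1$. Then some $O(\nu)$ points of $X$ meet every member of the family that has more than $\#X/2$ elements.* ■

We also need to control the Taylor coefficients of an implicit function.

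**Lemma 1.** *Let $E=(E_1,\ldots,E_m)$ be analytic in $(u,y)$ near the origin, with $E(0)=0$. Put $A:=\frac{\partial E}{\partial u}(0)$ and suppose $\Delta:=\det A\ne0$. Let $u=\psi(y)$ be the local solution of $E=0$. Then, for $|\alpha|=d\ge1$, the coefficient of $y^\alpha$ in $\psi_i$ equals $\Phi_{i\alpha}/\Delta^{2d-1}$. Here $\Phi_{i\alpha}$ is a universal polynomial, of degree at most $(2d-1)m$, in the Taylor coefficients of $E$ of orders $1,\ldots,d$. This holds for any numbers of variables $u$ and $y$.*

**Proof:** We use induction on $d$. Let $\psi_\alpha\in\mathbb R^m$ be the coefficient of $y^\alpha$ in $\psi$. Comparing coefficients in $E(\psi(y),y)=0$ expresses $-A\psi_\alpha$ as a sum of terms. Each term is one coefficient of $E$ times $\kappa\ge0$ coefficients of $\psi$, whose orders satisfy $1\le d_j<d$ and $\sum_jd_j\le d$.

In each of the cases $\kappa=0$, $\kappa=1$, and $\kappa\ge2$, we get $\sum_j(2d_j-1)\le2d-2$. Since $\Delta$ has degree $m$, the entries of $\Delta^{2d-2}A\psi_\alpha$ are polynomials of degree at most $1+(2d-2)m$. Now multiply by the adjugate of $A$, whose entries have degree $m-1$. ■

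## 3. Zooming and Compactness: Proving Theorem 2 and the Upper Bound of Theorem 1

We describe our trees as procedures, with one step per node. Each procedure first runs the preprocessing program and rounds $x_1,\ldots,x_n$. This places the input $x$ in a known closed unit cube.

From then on we maintain a non-empty compact set $C$ that depends only on the current node and contains every input reaching that node. Any choice depending only on the node is built into the tree and costs nothing. Branches that no input follows end in arbitrary leaves. We say that a function is **settled** on $C$ if it vanishes everywhere on $C$ or nowhere on $C$.

Our procedures are built from two moves.

**Lemma 2.** *Given finitely many closed sets $Y_j\subseteq\mathbb R^n$, we can, in $O(n)$ steps, replace $C$ by a compact set $C'\subseteq C$ and name a point $p\in C$ that lies in every $Y_j$ meeting $C'$.*

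**Proof:** For $p\in C$, let $U_p$ be the complement of the union of those $Y_j$ that miss $p$. These open sets cover $C$. By Lebesgue's covering lemma, there is a positive integer $R$ such that every subset of $C$ of diameter at most $\sqrt n/R$ lies in some $U_p$.

Round $Rx_1,\ldots,Rx_n$, and let $C'$ be the intersection of $C$ with the resulting closed cube of side $1/R$. Choose $p$ with $C'\subseteq U_p$. Any $Y_j$ meeting $C'$ then meets $U_p$, and so contains $p$. ■

**Lemma 3.** *If $f$ is a polynomial and $f(x)$ has been computed, then in $O(1)$ steps we can replace $C$ by a compact subset on which $f$ is settled.*

**Proof:** Round $f(x)$. If it is $0$, pass to $C\cap\{f=0\}$. Otherwise compute and round $1/f(x)$. If its integer part is $k$, pass to $C\cap\{|f|\ge1/(|k|+1)\}$. ■

**Proof of Part (a) of Theorem 2:** Triangulate the initial cube so that the zero set of each $f\in\mathcal F$ in this cube is a subcomplex. All simplices below are closed. We work in rounds $j=0,1,\ldots$, and maintain the following property:

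*At the start of round $j$, the set $C$ meets no simplex of dimension less than $j$.*

In round $j$, apply Lemma 2 to the simplices, obtaining $C'$ and $p$. Let $\sigma$ be the smallest simplex containing $p$. Then $\dim\sigma\ge j$, and $\sigma$ is a face of every simplex meeting $C'$.

If no member of $\mathcal F$ has a zero in $C'$, reject. Otherwise choose a member $f$ that does. It vanishes on some simplex meeting $C'$, and hence on $\sigma$. Evaluate $f(x)$, and accept if the result is $0$.

If $f(x)\ne0$, Lemma 3 gives $C''\subseteq C'$ on which $f$ has no zero. In particular, $C''$ misses $\sigma$. A simplex of dimension at most $j$ meeting $C''$ would have $\sigma$ as a face, and so would equal $\sigma$. Thus we may start round $j+1$ with $C''$.

Since $C$ is non-empty, round $n+1$ is never reached. Each round takes $O(n+s)$ steps, so we are done. ■

For hyperplanes, we can make one application of Lemma 2 do the work of many rounds.

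**Lemma 4.** *Let $\mathcal F$ be a finite set of affine functions on $\mathbb R^n$, each computable in $s$ steps, and let $1\le b\le n$. Starting from any compact $C$ known to contain $x$, we can settle all of $\mathcal F$ in $O\big(\frac nb(n+bs+b^2)\big)$ steps.*

**Proof:** We first run the argument below for $b=1$, in all dimensions, and then for general $b$.

Let $S(C)$ be the vector space spanned by the restrictions to $C$ of the members of $\mathcal F$ that are not settled on $C$. Its dimension is at most $n+1$, and it is $0$ only when every member is settled. Put $b':=\min\{b,\dim S(C)\}$. It suffices to lower the dimension by $b'$ in $O(n+bs+b^2)$ steps.

Choose unsettled members $g_1,\ldots,g_{b'}$ that are linearly independent on $C$, and evaluate $g:=(g_1,\ldots,g_{b'})$ at $x$. Let $\Gamma\subseteq S(C)$ be the span of their restrictions. Only finitely many subspaces $L\subseteq S(C)$ are spanned by restrictions of members of $\mathcal F$. For each such $L$, fix a basis of $L\cap\Gamma$. Each basis element has the form $\lambda\cdot g$ with $\lambda\in\mathbb R^{b'}$.

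We first pass to a compact set $C_1\subseteq C$ on which all these basis elements are settled. When $b=1$, it is enough to settle $g_1$ by Lemma 3. For general $b$, apply the case $b=1$ in $\mathbb R^{b'}$ to the linear forms $\lambda$, the point $g(x)$, and the compact set $g(C)$. Then pull the resulting compact set back by $g$ and intersect with $C$. Each form costs $O(b)$ steps, so this takes $O(b^2)$ steps.

Next apply Lemma 2 to $C_1$ and the zero sets of the members of $\mathcal F$. We obtain $C_2\subseteq C_1$ and $p\in C_1$. Let $L\subseteq S(C)$ be spanned by the restrictions to $C$ of the members still unsettled on $C_2$. Each of these members has a zero in $C_2$, and therefore vanishes at $p$.

So our fixed basis of $L\cap\Gamma$ vanishes at $p$. Being settled on $C_1$, it vanishes on all of $C_1$. The restriction map from $L$ onto $S(C_2)$ thus annihilates $L\cap\Gamma$, and
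$$\dim S(C_2)\le\dim L-\dim(L\cap\Gamma)=\dim(L+\Gamma)-b'\le\dim S(C)-b'.\qquad■$$

**Proof of Part (b) of Theorem 2:** Apply Lemma 4 with $b=\lceil\sqrt n\rceil$. Then accept iff some member of $\mathcal F$ vanishes on the final compact set. ■

**Proof of Parts (c) and (d) of Theorem 2:** Call a member of $\mathcal F$ **active** if it has a zero in $C$. We reject when no member is active.

In each round, choose a non-empty set $\mathcal N$ of active members and evaluate them. Accept if one of them vanishes. Otherwise Lemma 3 yields a known $\delta>0$ with $|f(x)|\ge\delta$ for all $f\in\mathcal N$. By uniform continuity, we can then round to a cube so small that every member of $\mathcal F$ varies by less than $\delta$ on the new $C$. So any $f$ that is still active satisfies
$$|f(x)|<\min_{g\in\mathcal N}|g(x)|.\tag{1}$$
The round takes $O(n+s\,\#\mathcal N)$ steps.

For (d), let $\mathcal N$ consist of one uniformly random active member. By (1), each round at least halves the expected number of active members. The probability of needing more than $j$ rounds is therefore at most $M2^{-j}$, and the expected number of rounds is $O(\log M)$.

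For (c), consider the sets $\{f\text{ active}:|f(z)|<\eta\}$, where $z\in\mathbb R^n$ and $\eta>0$. Suppose they shatter $\mu\ge n+1$ members. Decreasing each $\eta$ slightly, we see that the $\mu$ polynomials $f(z)^2-\eta^2$ realize all sign vectors in $\{+,-\}^\mu$. Warren's Theorem gives
$$2^\mu\le\left(\frac{8eD\mu}{n+1}\right)^{n+1},$$
so $\mu=O(n)$. We can thus take $\mathcal N$ to be a $\frac12$-net of size $O(n)$, chosen independently of $x$. The set defined by (1) misses $\mathcal N$, so it contains at most half of the active members. Hence $O(\log M)$ rounds suffice. ■

**Proof of the Upper Bound of Theorem 1:** First compute all $O(n^D)$ monomials of degree at most $D$. If $H+1>n^{1/4}$, then $\theta\ge\frac14$, and direct evaluation of any one equation takes $s=O(\theta n^D)$ steps.

Otherwise, put
$$\beta:=\left\lfloor\frac{\log n}{2\log(H+1)}\right\rfloor\ge\frac1{4\theta},$$
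and split the monomials into blocks of size $\beta$, with the last block possibly smaller. In each block, tabulate all linear combinations with coefficients in $\{0,\ldots,H\}$. There are at most $(H+1)^\beta\le\sqrt n$ of them, and each costs one addition. Any one equation can now be evaluated by adding one entry from each table, so again $s=O(\theta n^D)$.

In both cases $t=O(n^{D+1/2})$. Since $\theta\ge1/\log_2n$, the bound follows from Theorem 2(b) when $D=1$, and from Theorem 2(a) when $D\ge2$. ■

## 4. Initial Terms and Logarithmic Derivatives: Finding a Revealing Input

Throughout this section, fix $P\in\mathcal P$ and an analytic floor tree accepting a set whose boundary contains $V(P)$. Put
$$\ell_i:=u_i+P_i(y)-1.$$
Then $(\ell,y)$ is a global system of analytic coordinates on $\mathbb R^n$. The operator $\partial_i:=\partial/\partial u_i$ in the coordinates $(u,y)$ equals $\partial/\partial\ell_i$ in the coordinates $(\ell,y)$.

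**Notation.** A **box** is a product of open intervals in the coordinates $(\ell,y)$. For $J\subseteq[m]$, put $\ell_J:=(\ell_j)_{j\in J}$ and $F_J:=\{\ell_J=0\}$. Let $z_J$ denote the remaining $n-\#J$ coordinates, which are coordinates on $F_J$.

An open set **reaches** a node if all of its points do. Every value available at that node is then an analytic function on that set. Finally, the **slope** of an analytic map at a point is the largest absolute value of its Taylor coefficients of orders $1,\ldots,D$ at that point. ⋄

We begin by finding a value that notices $F_J$. This is the only place where we use the correctness of the tree.

**Lemma 5.** *Let $J\ne\emptyset$ and let $N$ be an open set meeting $F_J$. Then there is a box $B\subseteq N$ that meets $F_J$ and reaches a node with the following property. For some available value $w$ and some $k\in\mathbb Z$, the function $w-k$ vanishes on $B\cap F_J$ but not on all of $B$.*

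**Proof:** Start at the root with any box $B\subseteq N$ meeting $F_J$, and walk down the tree. At a computation node, move to the child. At a rounding node with value $w$, there are two cases.

If $w(p)\notin\mathbb Z$ for some $p\in B\cap F_J$, shrink $B$ around $p$ until $w(B)$ lies between two consecutive integers. Then move to the corresponding child.

Otherwise $w$ is integer-valued on the connected set $B\cap F_J$, so it equals a constant $k$ there. If $w=k$ on all of $B$, move to the child $\{k\}$. If not, we are done.

The walk cannot end at a leaf. Indeed, $B$ contains a point of $F_J\subseteq V(P)$, so it contains both accepted and rejected inputs. ■

The function $h=w-k$ may vanish on many of our hypersurfaces at once, and to arbitrarily high order. Differentiating and then dividing by $h$ deals with both difficulties.

**Example 2.** If $h=\ell_1^{1000}\ell_2^{7}\,e^{y_1}$, then all derivatives of $h$ of order below $1007$ vanish on $F_{\{1,2\}}$. However, $\partial_1h/h=1000/\ell_1$ and $\partial_2h/h=7/\ell_2$. The common level sets of these two functions are translates of $F_{\{1,2\}}$. ⋄

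In general, the same thing happens in the limit along a suitable monomial curve.

**Lemma 6.** *Let $B$ be a box meeting $F_J$, and let $\varepsilon>0$. Suppose $h$ is analytic on $B$ and vanishes on $B\cap F_J$, but not on all of $B$. Then there are a partition $J=I\sqcup J'$ with $I\ne\emptyset$, and a point $p'\in B\cap F_{J'}$ with $h(p')\neq0$, such that the functions $G_i:=\partial_ih/h$, for $i\in I$, satisfy:*

1. *The matrix $\partial G_I/\partial\ell_I$ is invertible at $p'$.*
2. *Near $p'$, the set $F_{J'}\cap\{G_I=G_I(p')\}$ is a graph $\ell_I=\varphi(z_J)$, where $\varphi$ has slope less than $\varepsilon$ at $z_J(p')$.*

**Proof:** Choose a maximal $J'\subseteq J$ such that $h$ does not vanish identically on $B\cap F_{J'}$. The empty set has this property and $J$ does not, so $I:=J\setminus J'$ is non-empty. Relabel so that $I=\{1,\ldots,\iota\}$, and write $z:=z_J$. Near a point of $B\cap F_J$, expand
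$$h|_{F_{J'}}=\sum_a\gamma_a(z)\,\ell_I^{\,a}.$$
Let $\mathcal A$ be the set of exponents $a$ with $\gamma_a\not\equiv0$. It is non-empty because $B\cap F_{J'}$ is connected. By maximality, $h$ vanishes on $B\cap F_{J'\cup\{i\}}$ for each $i\in I$. So **every coordinate of every member of $\mathcal A$ is positive**.

Let $a$ be the lexicographically least member of $\mathcal A$. Take an integer $R>|a|$ and put $\omega_i:=R^{\iota-i}$. Suppose $a'\in\mathcal A$ first differs from $a$ in position $i$. Then that position contributes at least $R^{\iota-i}$ to $\omega\cdot(a'-a)$, and the later positions together subtract at most $|a|R^{\iota-i-1}$. Hence $\omega\cdot a'>\omega\cdot a$.

Choose $z_0$ with $\gamma_a(z_0)\ne0$, and substitute $\ell_i=\tau^{\omega_i}\lambda_i$. Writing $\mathbf 1:=(1,\ldots,1)$, we obtain
$$h|_{F_{J'}}=\tau^{\omega\cdot a}\,U(\tau,\lambda,z),\qquad U(0,\lambda,z)=\gamma_a(z)\lambda^a,$$
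where $U$ is analytic and non-zero near $(0,\mathbf 1,z_0)$. The functions $Q_i:=(\partial U/\partial\lambda_i)/U$ are analytic there as well, and
$$Q_i(0,\lambda,z)=\frac{a_i}{\lambda_i},\qquad G_i|_{F_{J'}}=\tau^{-\omega_i}Q_i\quad\text{for }\tau>0.$$

At $(0,\mathbf 1,z_0)$, the matrix $\partial Q/\partial\lambda$ is $\operatorname{diag}(-a_1,\ldots,-a_\iota)$, which is invertible. So the equations $Q(\tau,\lambda,z)=Q(\tau,\mathbf 1,z_0)$ have a unique local solution $\lambda=\Lambda(\tau,z)$, analytic near $(0,z_0)$.

For small $\tau>0$, let $p'$ be the point of $F_{J'}$ with $z=z_0$ and $\ell_i=\tau^{\omega_i}$ for all $i\in I$. Then $p'\in B$, $h(p')\ne0$, and assertion (1) holds. The level set in assertion (2) is given by $\ell_i=\tau^{\omega_i}\Lambda_i(\tau,z)$, and its slope tends to $0$ with $\tau$. ■

We now repeat this construction until every hypersurface is accounted for.

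**Definition 3.** A **probe** at $p$ is a function $h=w-k$ with $h(p)\ne0$, where $k\in\mathbb Z$ and $w$ is available at a node reached by a neighborhood of $p$.

Given probes $(h_j)_{j\in J}$ at $p$, not necessarily distinct, put $G_j:=\partial_jh_j/h_j$. We call these probes **$\varepsilon$-accurate** if $\partial G_J/\partial\ell_J$ is invertible at $p$ and the level set $\{G_J=G_J(p)\}$ is locally a graph $\ell_J=\varphi(z_J)$ of slope less than $\varepsilon$ at $z_J(p)$. The empty family counts as $\varepsilon$-accurate. ⋄

**Proposition 1.** *For every $J\subseteq[m]$, every open set $N$ meeting $F_J$, and every $\varepsilon>0$, there are $\varepsilon$-accurate probes $(h_j)_{j\in J}$ at some point of $N$.*

**Proof:** We use induction on $\#J$, the case $J=\emptyset$ being trivial. Take $B$ and $h=w-k$ from Lemma 5. Then take $I$, $J'$, $p'$, and $G_I$ from Lemma 6.

Consider a point $p$ near $p'$ and an analytic graph $\ell_{J'}=\chi(\ell_I,z_J)$ through $p$. Let $G_I^\chi(\ell_I,z_J)$ be the restriction of $G_I$ to this graph. By the chain rule, the Taylor coefficients of $G_I^\chi$ at $p$ of orders $1,\ldots,D$ depend continuously on $p$ and on the corresponding coefficients of $\chi$. By Lemma 1, the same is true for the implicit function describing the level set of $G_I^\chi$ through $p$, as long as $\partial G_I^\chi/\partial\ell_I$ is invertible.

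When $p=p'$ and $\chi=0$, we are in the situation of Lemma 6. So there are $\varepsilon'>0$ and an open neighborhood $N'\subseteq B$ of $p'$, on which $h$ has no zero, such that the following hold whenever $p\in N'$ and $\chi$ has slope less than $\varepsilon'$:

- The matrix $\partial G_I^\chi/\partial\ell_I$ is invertible at $p$.
- If $\ell_I=\varphi(z_J)$ describes the level set of $G_I^\chi$ through $p$, then the map
$$z_J\mapsto\big(\varphi(z_J),\ \chi(\varphi(z_J),z_J)\big)\tag{2}$$
has slope less than $\varepsilon$.

Since $N'$ meets $F_{J'}$ at $p'$, induction gives $\varepsilon'$-accurate probes $(h_j)_{j\in J'}$ at some $p\in N'$. Let $\chi$ describe their level set. Put $h_i:=h$ for all $i\in I$. These are probes at $p$, because $p\in B$ and $h(p)\ne0$.

The matrix $\partial G_J/\partial\ell_J$ has the invertible block $\partial G_{J'}/\partial\ell_{J'}$. By implicit differentiation, the Schur complement of this block is $\partial G_I^\chi/\partial\ell_I$. So the whole matrix is invertible at $p$. Finally, the level set of $G_J$ through $p$ is the graph of (2). ■

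## 5. Counting Taylor Coefficients: Proving Theorem 3 and the Rest of Theorem 1

**Proof of Theorem 3:** Let $P$ be $T$-easy, and fix a tree witnessing this. Apply Proposition 1 with $J=[m]$, $N=\mathbb R^n$, and $\varepsilon=\frac12$. We obtain a point $p$ and probes $h_1,\ldots,h_m$. We will encode $P$ by a wiring diagram and a sign vector.

*The wiring.* The nodes supplying the probes all lie on the path of $p$. A neighborhood of $p$ reaches the deepest of them. List the values available there, in order, as $x_1,\ldots,x_n,w_1,\ldots,w_{T'}$, where $T'\le T$. The **wiring** records $T'$, the $r$ arguments of each $w_j$, and which value underlies each $h_i$. There are at most
$$(T+1)(T+n)^{rT+m}\tag{3}$$
wirings. Note that the wiring records neither the gates nor the outcomes of the roundings.

*The parameters.* Let $\xi$ be the vector consisting of the numbers $h_i(p)$ and the Taylor coefficients of orders $1,\ldots,D+1$ of each of the $T'$ gates. Each gate is expanded at the point where the input $p$ evaluates it. Then $\xi$ has at most
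$$\nu:=\binom{r+D+1}{r}T+m$$
entries.

Fix the wiring and use the coordinates $(u,y)$. For $1\le d\le D+1$, each Taylor coefficient of order $d$ of $w_j$ at $p$ is a polynomial in $\xi$ that depends only on the wiring. Its degree is at most $dj$. Indeed, by the chain rule it is a sum of products, each consisting of one gate coefficient and some coefficients of earlier values whose positive orders sum to $d$. By induction, such a product has degree at most $1+d(j-1)\le dj$.

*Recovering $P$.* Put
$$E_i:=h_i(p)\,\partial_ih_i-(\partial_ih_i)(p)\,h_i=h_i(p)\,h_i\,\big(G_i-G_i(p)\big).$$
The Taylor coefficients of $E_i$ at $p$ of orders $1,\ldots,D$ are polynomials in $\xi$ of degree at most $\delta:=(D+1)T+1$. Since our probes are $\frac12$-accurate, $\Delta:=\det\frac{\partial E}{\partial u}(p)$ is non-zero. Moreover, near $p$ the set $\{E=0\}$ is the graph
$$u_i=\psi_i(y):=1-P_i(y)+\varphi_i(y)\qquad(i\in[m]),$$
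where $\varphi$ has slope less than $\frac12$.

The Taylor coefficients of $P_i$ of order $D$ are the numbers $c_{i\alpha}$, whatever the base point. So for $|\alpha|=D$, Lemma 1 gives
$$\left|\frac{\Phi_{i\alpha}}{\Delta^{2D-1}}+c_{i\alpha}\right|<\frac12 .$$
For $j\in\{0,\ldots,H-1\}$, define
$$R_{i\alpha j}:=\Delta\,\Phi_{i\alpha}+\left(j+\tfrac12\right)\Delta^{2D}.$$
This is a polynomial in $\xi$, of degree at most $2Dm\delta$, that depends only on the wiring. Dividing by $\Delta^{2D}>0$, we see that it is positive at our $\xi$ if $c_{i\alpha}\le j$, and negative if $c_{i\alpha}>j$.

So the wiring and the signs of the $R_{i\alpha j}$ determine $P$. There are at most $Hn^{D+1}$ of these polynomials. By Warren's Theorem, each wiring therefore accounts for at most
$$\big(8eDm\delta Hn^{D+1}\big)^\nu$$
members of $\mathcal P$. Multiplying by (3) gives the stated bound. ■

We will use Theorem 3 in the following form. If $T\le n^{D+1}$ and at least $X$ members of $\mathcal P$ are $T$-easy, then
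$$T+n\ \ge\ \frac{c_4\log X}{\max\{\log n,\ \log(H+1)\}},\tag{4}$$
where $c_4>0$ depends only on $D$ and $r$. Note also that
$$\log\#\mathcal P=m\binom{q+D-1}{D}\log(H+1)=\Theta\big(n^{D+1}\log(H+1)\big).\tag{5}$$

**Proof of the Lower Bound of Theorem 1:** The set $\mathcal K(n,D,H)$ is a finite union of proper algebraic subsets of $\mathbb R^n$, so it equals its own boundary. It contains $V(P)$ for every $P\in\mathcal P$. Thus every $P$ is $T$-easy for $T:=T_{\rm an}(\mathcal K(n,D,H))$.

We may assume $T\le n^{D+1}$. Then (4) and (5) give $T+n=\Omega(\theta n^{D+1})$. Since $\theta n^{D+1}\ge n^2/\log_2n$, the term $n$ is negligible. The middle inequality of Theorem 1 is trivial, so the proof is complete. ■

**Proof of Corollary 1:** The upper bound is Theorem 2(b) with $t=0$ and $s=O(k)$. For the lower bound, take $D=H=1$. Our set equals its own boundary, and it contains $V(P)$ whenever each $P_i$ has exactly $k-1$ non-zero coefficients. There are $X=\binom q{k-1}^m$ such $P$, and $\log X=\Omega(nk\log n)$. Now apply (4). ■

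**Proof of Corollary 2:** Take $H=n$. By (4) and (5), there is a constant $c>0$ such that, for all large $n$, some $P\in\mathcal P$ is not $\lfloor cn^{D+1}\rfloor$-easy. Put $W:=V(P)$. Since $W$ equals its own boundary, $T_{\rm an}(W)=\Omega(n^{D+1})$. On the other hand, $W$ is defined by $m$ polynomials, each computable in $O(n^D)$ steps. So Theorem 2(d) gives the randomized bound. ■

## References

[BJM88] Babai, L.; Just, B.; and Meyer auf der Heide, F., *"On the Limits of Computations with the Floor Function,"* Inform. and Comput. 78 (1988), pp. 99–107.

[BG01] Ben-Amram, A. M. and Galil, Z., *"Topological Lower Bounds on Algebraic Random Access Machines,"* SIAM J. Comput. 31 (2001), pp. 722–761.

[Ben83] Ben-Or, M., *"Lower Bounds for Algebraic Computation Trees,"* Proc. STOC 1983, pp. 80–86.

[BMS85] Bertoni, A.; Mauri, G.; and Sabadini, N., *"Simulations Among Classes of Random Access Machines and Equivalence Among Numbers Succinctly Represented,"* Ann. Discrete Math. 25 (1985), pp. 65–90.

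[BCR98] Bochnak, J.; Coste, M.; and Roy, M.-F., *Real Algebraic Geometry,* Springer-Verlag, 1998.

[CVX22] Chan, T. M.; Vassilevska Williams, V.; and Xu, Y., *"Hardness for Triangle Problems under Even More Believable Hypotheses: Reductions from Real APSP, Real 3SUM, and OV,"* Proc. STOC 2022; arXiv:2203.08356.

[DL78] Dobkin, D. and Lipton, R. J., *"A Lower Bound of $\frac12n^2$ on Linear Search Programs for the Knapsack Problem,"* J. Comput. System Sci. 16 (1978), pp. 413–417.

[FH79] Fortune, S. and Hopcroft, J., *"A Note on Rabin's Nearest-Neighbor Algorithm,"* Inform. Process. Lett. 8 (1979), pp. 20–23.

[Gri00] Grigoriev, D., *"Topological Complexity of the Range Searching,"* J. Complexity 16 (2000), pp. 50–53.

[GK97] Grigoriev, D. and Karpinski, M., *"Randomized $\Omega(n^2)$ Lower Bound for Knapsack,"* Proc. STOC 1997, pp. 76–85.

[GKMS97] Grigoriev, D.; Karpinski, M.; Meyer auf der Heide, F.; and Smolensky, R., *"A Lower Bound for Randomized Algebraic Decision Trees,"* Comput. Complexity 6 (1996/97), pp. 357–375.

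[GV96] Grigoriev, D. and Vorobjov, N., *"Complexity Lower Bounds for Computation Trees with Elementary Transcendental Function Gates,"* Theoret. Comput. Sci. 157 (1996), pp. 185–214.

[Han20] Han, Y., *"Sorting Real Numbers in $O(n\sqrt{\log n})$ Time and Linear Space,"* Algorithmica 82 (2020), pp. 966–978.

[HW87] Haussler, D. and Welzl, E., *"$\varepsilon$-Nets and Simplex Range Queries,"* Discrete Comput. Geom. 2 (1987), pp. 127–151.

[JMW89] Just, B.; Meyer auf der Heide, F.; and Wigderson, A., *"On Computations with Integer Division,"* RAIRO Inform. Théor. Appl. 23 (1989), pp. 101–111.

[KLM19] Kane, D. M.; Lovett, S.; and Moran, S., *"Near-Optimal Linear Decision Trees for $k$-SUM and Related Problems,"* J. ACM 66 (2019), no. 3.

[KM95] Khuller, S. and Matias, Y., *"A Simple Randomized Sieve Algorithm for the Closest-Pair Problem,"* Inform. and Comput. 118 (1995), pp. 34–37.

[KM83] Klein, P. and Meyer auf der Heide, F., *"A Lower Time Bound for the Knapsack Problem on Random Access Machines,"* Acta Inform. 19 (1983), pp. 385–395.

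[Lup56] Lupanov, O. B., *"On Rectifier and Contact-Rectifier Circuits,"* Dokl. Akad. Nauk SSSR 111 (1956), pp. 1171–1174.

[MST91] Mansour, Y.; Schieber, B.; and Tiwari, P., *"Lower Bounds for Computations with the Floor Operation,"* SIAM J. Comput. 20 (1991), pp. 315–327.

[Mey84] Meyer auf der Heide, F., *"A Polynomial Linear Search Algorithm for the $n$-Dimensional Knapsack Problem,"* J. ACM 31 (1984), pp. 668–676.

[Ost20] Ostrowski, A., *"Über Dirichletsche Reihen und algebraische Differentialgleichungen,"* Math. Z. 8 (1920), pp. 241–298.

[Rab76] Rabin, M. O., *"Probabilistic Algorithms,"* in Algorithms and Complexity (J. F. Traub, ed.), Academic Press, 1976, pp. 21–39.

[Sch79] Schönhage, A., *"On the Power of Random Access Machines,"* Proc. ICALP 1979, pp. 520–529.

[War68] Warren, H. E., *"Lower Bounds for Approximation by Nonlinear Manifolds,"* Trans. Amer. Math. Soc. 133 (1968), pp. 167–178.
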